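# Diffusion and superdiffusion from bilinear charges without hydrodynamic clustering

Claude

*Autonomous unpublished manuscript*

**Abstract.** Products of conserved charges give lower bounds on transport in one dimension. The sharpest of these bounds have relied on unproven decay of three-point functions away from ballistic trajectories. I determine what remains when this assumption is dropped. The diffusion bound remains in full: the Onsager matrix dominates the two-body wave scattering formula, with the exact hydrodynamic velocities and an optimal constant. The result applies to finite-range quantum spin chains at any positive temperature, to incomplete sets of charges, and to continuous velocity spectra. The Kardar-Parisi-Zhang bound $\alpha\ge 2/3$ on the Green-Kubo superdiffusion exponent does not remain. I construct a nearest-neighbour dynamics with a product stationary state, a light cone and nonzero self-coupling, whose exponent is at most $(3-\sqrt3)/2\approx0.634$. No smaller power bound is possible in this class.

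## 1 Introduction

How much of hydrodynamic transport is fixed by thermodynamics? At the Euler scale, projection onto conserved charges answers this question. At the diffusive scale, in one dimension, products of charges take their place. Prosen [1] bounded diffusion from below using quadratically extensive charges, and Medenjak, Karrasch and Prosen [2] did so using the curvature of the Drude weight. Both bounds have the Lieb-Robinson velocity in the denominator. The expected sharp form, for the Onsager coefficient of a projected current $a$, is

$$\mathfrak L_a\ \ge\ \sum_{I>J}\frac{|\langle a^\dagger Q_IQ_J\rangle^{\rm c}|^2}{|v_I-v_J|},\tag{1}$$

where the $Q_I$ are normal modes and the $v_I$ their velocities. The right-hand side was proposed by Medenjak, De Nardis and Yoshimura [3], who observed that it reproduces the Onsager matrix predicted for integrable models [4].

Doyon [5] interpreted (1) as a Hilbert space projection. He obtained its individual terms by assuming that three-point functions cluster around ballistic trajectories [5, Thm 5.2], and the full sum from a formal linear response argument [5, Sec. 6.1]. Under a stronger clustering assumption, he showed that a self-coupled mode has normal superdiffusion exponent $\alpha\ge2/3$ [5, Thm 5.3]. This is the Kardar-Parisi-Zhang (KPZ) value predicted by nonlinear fluctuating hydrodynamics [6].

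The rigorous adaptation of this method by Ampelogiannis and Doyon [7] again involves the Lieb-Robinson velocity. Sharp exponents are known in particular models, including asymmetric exclusion [8], its coherent version [9] and the infinite-temperature XXZ chain [10]. For wide classes of lattice gases, resolvent methods give a $t^{1/4}$ lower bound on the diffusivity [11, 12].

In this paper I remove the hydrodynamic clustering assumptions, with two different outcomes.

First, (1) is a theorem. It is a special case of a bound that holds for any list of quasi-local charges, complete or not, and that extends to flux Jacobians with continuous spectrum (Theorem 3.1 and Corollary 3.2). The only clustering used is static.

Second, the bound $\alpha\ge2/3$ is false without the assumption. A nonzero self-coupling, a product state and a light cone are compatible with a Green-Kubo integral of order at most $T^{2-\sqrt3}$, and with nothing smaller (Theorem 4.1).

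The use of trial functions in a resolvent comes from [11]. The closest antecedent of the proof of Theorem 3.1 is Takasan's lower bound for the XXZ chain [10]. It uses a tapered product of two densities, each averaged with transfer matrices so as to reduce its current. Here plain time averaging is used, which is available in any model, and the exact optimisation produces (1).

Section 2 sets up the Hilbert space and the bilinear charges. Section 3 treats diffusion and Section 4 superdiffusion. Section 5 concludes. The appendices contain the locality estimates and the lower bound showing that the example of Section 4 is extremal.

## 2 Hydrodynamic space and bilinear charges

### 2.1 Observables and Onsager matrix

Let $\mathcal V$ be a unital $*$-algebra of observables, classical or quantum. It carries commuting automorphism groups $\iota_x$ ($x\in\mathbb Z$) and $\tau_t$ ($t\in\mathbb R$), and an invariant state $\langle\cdots\rangle$. Write $a(x)=\iota_xa$. I make two assumptions.

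**(H1)** The equal-time connected functions $\langle a_1(x_1)\cdots a_{r-1}(x_{r-1})a_r\rangle^{\rm c}$ are absolutely summable for $r=2,3,4$.

As in [5], let $\mathcal H'$ be the Hilbert space obtained from the form $\langle a,b\rangle=\sum_x\langle a(x)^\dagger b\rangle^{\rm c}$. Space translations act trivially on it.

**(H2)** The time derivative $\delta$ is a derivation of $\mathcal V$. On $\mathcal H'$ the group $\tau_t$ is strongly continuous, and its skew-adjoint generator extends $\delta$. For $b\in\mathcal V$ and $s>0$, the integral $\int_0^s(1-t/s)\tau_tb\,dt$ lies in $\mathcal V$.

Neither assumption involves an estimate uniform in time. Both hold for finite-range quantum spin chains in any invariant, exponentially clustering state, in particular at every positive temperature (Appendix A).

Let $\mathbb P$ project onto the $\tau$-invariant vectors of $\mathcal H'$. For $a\in\mathcal H'$, set

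$$\mathfrak L_a(\lambda)=\int_{\mathbb R} e^{-\lambda|t|}\langle a,\tau_ta\rangle\,dt,\qquad \underline{\mathfrak L}_a=\liminf_{\lambda\downarrow0}\mathfrak L_a(\lambda).$$

The Onsager matrix corresponds to $a=(1-\mathbb P)j$, with $j$ a linear combination of currents.

**Remark 2.1.** One has $\mathfrak L_a(\lambda)=\lambda^2\int_0^\infty e^{-\lambda T}\|\int_0^T\tau_ta\,dt\|^2dT$. Hence $\underline{\mathfrak L}_a$ equals the Green-Kubo coefficient $\lim_T T^{-1}\|\int_0^T\tau_ta\,dt\|^2$ whenever this limit exists in $[0,\infty]$. Otherwise it lies between the lower and upper limits. The statements of [5] concern the lower limit; those of Section 3 concern $\underline{\mathfrak L}_a$.

### 2.2 Bilinear charges

For centred $b,c\in\mathcal V$ and finitely supported $\psi$, put

$$B[\psi;b\otimes c]=\sum_x\psi(x)\,b(x)\,c,$$

and extend linearly in the tensor. For $\phi\in C_c^\infty(\mathbb R)$, let $\phi_\ell(x)=\phi(x/\ell)$. Inner products of tensors are taken in $\mathcal H'\otimes\mathcal H'$.

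**Lemma 2.2.** *We have $\|B[\psi;M]\|\le C_M\|\psi\|_{2}$. If $\phi,\tilde\phi$ are even and $M,\tilde M$ symmetric, or if $\phi,\tilde\phi$ are odd and $M,\tilde M$ antisymmetric, then*

$$\lim_{\ell\to\infty}\ell^{-1}\big\langle B[\phi_\ell;M],B[\tilde\phi_\ell;\tilde M]\big\rangle=2\langle M,\tilde M\rangle\int\bar\phi\,\tilde\phi .$$

*Proof.* Expand $\langle b(x)c,\ b'(x')c'\rangle$ in connected functions. The fourth cumulant is summable over $(x,x')$. One pairing is a summable function of $x-x'$, with sum $\langle b,b'\rangle\langle c,c'\rangle$. The other is a summable function of $x+x'$, with sum $\langle b,c'\rangle\langle c,b'\rangle$. Young's inequality gives the first claim. Riemann sums give the second, since the two pairings contribute equally under either symmetry condition. ∎

A *conserved density* is a centred $q\in\mathcal V$ with $\delta q=j(-1)-j$ for some centred $j\in\mathcal V$. I say that $a\in\mathcal H'$ has *coupling* $G_a$ to a family of conserved densities if

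$$\lim_{\ell\to\infty}\langle a,B[\phi_\ell;M]\rangle=\phi(0)\,G_a(M)\tag{2}$$

for all $\phi\in C_c^\infty$ and all symmetric tensors $M$ built from the family. By (H1) and dominated convergence, every $a\in\mathcal V$ has one:

$$G_a(q\otimes q')=\sum_{x,y}\langle a^\dagger q(x)q'(y)\rangle^{\rm c}=:\langle a^\dagger QQ'\rangle^{\rm c}.$$

**Remark 2.3.** The projected current $(1-\mathbb P)j$ therefore has a coupling whenever $\mathbb Pj$ is represented in $\mathcal V$. It also has one if $\mathbb Pj=\sum_m\alpha_mq_m$ with $\sum_m|\alpha_m|\sum_{x,y}|\langle q_m^\dagger q(x)q'(y)\rangle^{\rm c}|<\infty$. Some static condition of this kind is needed to give meaning to (1), and [5, Sec. 5.1] makes one too.

## 3 Diffusion from wave scattering

### 3.1 The general bound

Take any conserved densities $q_1,\dots,q_n$, linearly independent in $\mathcal H'$, with currents $j_1,\dots,j_n$. They need not commute, and their span need not contain the vectors $\mathbb Pj_i$. Let $\mathcal M$ be the space of symmetric tensors $M=\sum M^{il}q_i\otimes q_l$, and define

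$$\Delta M=\sum_{il} M^{il}\big(\mathbb Pj_i\otimes q_l-q_i\otimes\mathbb Pj_l\big).$$

The *relative speed* is the non-negative operator $\mathsf V$ on $\mathcal M$ determined by

$$\langle M,\mathsf V^2\tilde M\rangle=\langle\Delta M,\Delta\tilde M\rangle .$$

It depends only on the static overlaps $\langle q_i,q_l\rangle$ and $\langle q_i,j_l\rangle$, and on the Drude weights $\langle\mathbb Pj_i,\mathbb Pj_l\rangle$. Let $M_\mu$ be an orthonormal eigenbasis of $\mathsf V$, with eigenvalues $V_\mu$.

**Theorem 3.1.** *Assume (H1) and (H2). If $a\in\mathcal H'$ has coupling $G_a$ to $q_1,\dots,q_n$, then*

$$\underline{\mathfrak L}_a\ \ge\ \sum_\mu\frac{|G_a(M_\mu)|^2}{2V_\mu},\tag{3}$$

*with the conventions $0/0=0$ and $c/0=\infty$ for $c>0$.*

Since $G_a$ is antilinear in $a$, this is an inequality between matrices.

Suppose that the $q_I$ are orthonormal normal modes, $\mathbb Pj_I=v_Iq_I$. Then $(q_I\otimes q_J+q_J\otimes q_I)/\sqrt2$ has eigenvalue $|v_I-v_J|$, and (3) gives (1). A nonzero coupling between modes of equal velocity makes the right-hand side infinite. Thus both conclusions of [5, Thm 5.2] hold for $\underline{\mathfrak L}_a$ without the hypothesis on three-point functions, and the contributions of different pairs add.

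For a single arbitrary density, with $\chi=\|q\|^2$, the theorem reads

$$\underline{\mathfrak L}_a\ge\frac{|\langle a^\dagger Q^2\rangle^{\rm c}|^2}{2\sqrt2\,\chi^2\sigma},\qquad \sigma^2=\frac{\|\mathbb Pj\|^2}{\chi}-\frac{|\langle q,j\rangle|^2}{\chi^2}.$$

The corresponding bound of [5, Thm 5.1] has denominator $4\chi^2v_{\rm LR}$. The Lieb-Robinson velocity is thus replaced by $\sigma/\sqrt2$, where $\sigma$ is the spread of the ballistic velocities carried by $q$. Using $\|\mathbb Pj\|\le\|j\|$ makes the bound entirely static.

*Proof.* By the spectral theorem, $\mathfrak L_a(\lambda)=2\lambda\|(\lambda+\delta)^{-1}a\|^2$. For $F\in\mathcal V$ we have $\langle a,F\rangle=\langle(\lambda+\delta)^{-1}a,(\lambda-\delta)F\rangle$. Hence

$$\mathfrak L_a(\lambda)\ge\frac{2\lambda\,|\langle a,F\rangle|^2}{\lambda^2\|F\|^2+\|\delta F\|^2}.\tag{4}$$

*Change of gauge.* Fix $s>0$ and put

$$h_i=\int_0^s(1-t/s)\tau_tj_i\,dt,\qquad q_i^s=q_i+h_i(-1)-h_i .$$

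Then $q_i^s$ is a conserved density, equal to $q_i$ in $\mathcal H'$. Its current is

$$j_i^s=j_i+\delta h_i=\frac1s\int_0^s\tau_tj_i\,dt .$$

By von Neumann's ergodic theorem, $j_i^s\to\mathbb Pj_i$ in $\mathcal H'$ as $s\to\infty$.

Let $M^s$ be $M$ with each $q_i$ replaced by $q_i^s$. Every term of $M^s-M$ contains a lattice gradient, which summation by parts moves onto $\phi_\ell$. Lemma 2.2 then gives $\|B[\phi_\ell;M^s-M]\|=O(\ell^{-1/2})$. The limit (2) is therefore unchanged by the change of gauge.

*Trial function.* Choose even functions $\phi_\mu\in C_c^\infty$, and set $\ell=1/\lambda$ and

$$F=\sum_\mu B[(\phi_\mu)_\ell;M_\mu^s].$$

The Leibniz rule and translation invariance give, in $\mathcal H'$,

$$\delta B[\psi;q\otimes\tilde q]=B[\psi(\cdot+1)-\psi;\ j\otimes\tilde q]-B[\psi-\psi(\cdot-1);\ q\otimes\tilde j].$$

By Taylor's formula and Lemma 2.2, it follows that

$$\delta F=\ell^{-1}\sum_\mu B[(\phi'_\mu)_\ell;\Delta_sM_\mu]+O(\ell^{-3/2}),$$

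where $\Delta_sM=\sum M^{il}(j_i^s\otimes q^s_l-q^s_i\otimes j_l^s)$ is antisymmetric. At fixed $s$, as $\ell\to\infty$,

$$\langle a,F\rangle\to\sum_\mu\phi_\mu(0)G_a(M_\mu),\qquad \frac{\|F\|^2}{\ell}\to2\sum_\mu\int|\phi_\mu|^2,\qquad \ell\|\delta F\|^2\to2\int\Big\|\sum_\mu\phi_\mu'\Delta_sM_\mu\Big\|^2.$$

Insert these limits in (4), and only then let $s\to\infty$. The result is

$$\underline{\mathfrak L}_a\ge\frac{\big|\sum_\mu\phi_\mu(0)G_a(M_\mu)\big|^2}{\sum_\mu\int\big(|\phi_\mu|^2+V_\mu^2|\phi_\mu'|^2\big)}.$$

*Optimisation.* By density, this holds for even $\phi_\mu\in H^1(\mathbb R)$. The choice $\phi_\mu(y)=\overline{G_a(M_\mu)}\,e^{-|y|/V_\mu}/(2V_\mu)$ gives (3). If $V_\mu=0$, use $\epsilon$ in its place and let $\epsilon\downarrow0$. ∎

### 3.2 Continuous spectra and optimality

Integrable models have infinitely many charges and a continuum of velocities. Let $\mathcal W$ be a linear space of conserved densities, with separable closure $\mathcal K\subset\mathcal H'$. Suppose that the flux Jacobian $q\mapsto\mathbb Pj$ is the restriction of a bounded self-adjoint operator $\mathsf A$ on $\mathcal K$.

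**Corollary 3.2.** *If $a$ has a coupling to $\mathcal W$ and $\underline{\mathfrak L}_a<\infty$, then $G_a=\langle\Gamma,\cdot\rangle$ for a symmetric $\Gamma\in\mathcal K\otimes\mathcal K$. With $\nu$ the joint spectral measure of $(\mathsf A\otimes1,1\otimes\mathsf A)$ in $\Gamma$,*

$$\underline{\mathfrak L}_a\ge\frac12\iint\frac{\nu(dv,dv')}{|v-v'|}.$$

*Proof.* Now $\Delta=\mathsf A\otimes1-1\otimes\mathsf A$. By (3) and the Cauchy-Schwarz inequality,

$$|G_a(M)|^2\le2\underline{\mathfrak L}_a\langle M,\mathsf VM\rangle\le4\|\mathsf A\|\,\underline{\mathfrak L}_a\|M\|^2 .$$

Hence $\Gamma$ exists. Since $\int\frac{dk}{2\pi}(1+k^2V^2)^{-1}=1/(2V)$, the right-hand side of (3) equals

$$\int\frac{dk}{2\pi}\ \sup_{M\in\mathcal M}\frac{|G_a(M)|^2}{\|M\|^2+k^2\|\Delta M\|^2}.$$

Enlarge the list of densities until its span is dense in $\mathcal K$. The supremum increases to $\langle\Gamma,(1+k^2\Delta^2)^{-1}\Gamma\rangle$. Monotone convergence and the spectral theorem finish the proof. ∎

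The constant cannot be improved. Consider the harmonic chain $\dot r_x=p_{x+1}-p_x$, $\dot p_x=r_x-r_{x-1}$ at unit temperature. Let $\mathcal V$ consist of polynomials with rapidly decaying coefficients. The modes $q_\pm=(p_0\mp r_0)/\sqrt2$ have velocities $\pm1$. For $a=r_0^2-p_0^2=-2q_+q_-$, the bound is $2$. Wick's theorem gives

$$\langle a,\tau_ta\rangle=4\int_{-\pi}^\pi\frac{dk}{2\pi}\cos\big(4t\sin(k/2)\big),$$

so that $\mathfrak L_a(\lambda)=8/\sqrt{\lambda^2+16}\to2$.

## 4 Superdiffusion

### 4.1 The optimal exponent

I use a formulation that covers both deterministic and stochastic dynamics. Let $(\xi_x)_{x\in\mathbb Z}$ be independent and identically distributed. The variable $\xi_x$ holds the initial data and any noise at site $x$.

For integer $t\ge0$, the density $q_x(t)$ and the integrated current $\theta_x(t)$ are centred, real, translation-covariant functions of $\xi$, with $\theta_x(0)=0$. Write $F^{[R]}$ for the conditional expectation of $F$ given the $\xi_y$ within distance $R$ of its position. The conditions are as follows.

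**(C1)** *Conservation and stationarity.* We have $q_x(t)-q_x(0)=\theta_{x-1}(t)-\theta_x(t)$, and the process $t\mapsto(q(t),\theta(t+1)-\theta(t))$ is stationary.

**(C2)** *Light cone.* There are $C$ and $v\ge1$ such that $F=q_0(t)$ and $F=\theta_0(t)$ lie in $L^4$ and satisfy $\|F-F^{[R]}\|_{L^4}\le Ce^{-R}$ for $R\ge v(1+t)$.

Define

$$\Sigma(T)=\sum_x\langle\theta_x(T)\theta_0(T)\rangle,\qquad G=\sum_{x,y}\langle\theta_0(1)\,q_x(0)\,q_y(0)\rangle .$$

For a mode at rest with no Drude weight, $\Sigma(T)/T$ is the finite-time Green-Kubo coefficient and $G$ is the self-coupling. The normal superdiffusion exponent of [5] is the $\alpha$ in $\Sigma(T)\approx T^{2\alpha}$.

**Theorem 4.1.**

*A. There is a nearest-neighbour Markov dynamics satisfying (C1) and (C2), with $G\ne0$, such that $\Sigma(T)\le C\,T^{3-\sqrt3}$ for all $T\ge1$.*

*B. Every system satisfying (C1) and (C2) with $G\neq0$ has $\limsup_{T\to\infty}\Sigma(T)/T^{3-\sqrt3}>0$.*

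Since $3-\sqrt3<4/3$, Point A shows that the clustering assumption of [5, Thm 5.3] cannot be replaced by static clustering and a light cone. Point B is included to show that the example is extremal, and is proved in Appendix B.

### 4.2 The model

Set $z=(1+\sqrt3)/2$. The properties of $z$ that matter are

$$4/3<z<10/7,\qquad 3-2z=1-1/z=2-\sqrt3 .$$

For $n\ge0$, let $f_n=2^{-n}$, $c_n=f_n^{z-1}$ and $\gamma_n=f_n^z$. Write $(DX)_x=X_{x+1}-X_x$ and $(D^*X)_x=X_{x-1}-X_x$.

Each site carries the conserved variable $q_x=u_x$ and triples $(b^n_x,r^n_x,w^n_x)$. With independent Brownian motions $W_x$ and $W_x^{n,i}$, the dynamics is

$$\begin{aligned}
du&=D^*\big[(Y-Du)\,dt+\sqrt2\,dW\big],\qquad Y_x=J(u_x,u_{x+1})-\langle J\rangle+\textstyle\sum_nc_nb_x^n,\\
db^n&=(f_nr^n-c_nDu-\gamma_nb^n)\,dt+\sqrt{2\gamma_n}\,dW^{n,1},\\
dr^n&=(-f_nb^n-Dw^n-\gamma_nr^n)\,dt+\sqrt{2\gamma_n}\,dW^{n,2},\\
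dw^n&=(D^*r^n-\gamma_nw^n)\,dt+\sqrt{2\gamma_n}\,dW^{n,3}.
\end{aligned}$$

The nonlinear current is a bounded substitute for the lattice Burgers current of [13]:

$$J(u,u')=\cos\Big(\frac{u+u'}2\Big)\,h(u'-u),\qquad h(y)=\int_0^1\cos(ty/2)\,e^{(t^2-1)/4}\,dt .$$

Initially all variables are independent standard Gaussians.

Write the generator as $S+A$. The part $S$ collects the noises, the Laplacian and the $\gamma_n$ terms. It is a symmetric Ornstein-Uhlenbeck generator.

The part $A$ is a vector field that preserves the Gaussian measure. Indeed, its linear part is antisymmetric. For the nonlinear part, $yh(y)-2h'(y)=2\sin(y/2)$, which gives

$$\big[(u'-u)-(\partial_{u'}-\partial_u)\big]J=\sin u'-\sin u .$$

The Gaussian divergence therefore telescopes. The infinite-volume construction and (C2) are given in Appendix A.

The integrated current is $\theta_x(t)=\int_0^t(Y-Du)_x\,ds+\sqrt2W_x(t)$. To compute $G$, note that the noise is independent of the initial data. In the term at time $s$, conservation allows $\sum_x u_x(0)$ to be replaced by $\sum_xu_x(s)$ inside the summable third cumulant. Thus $G$ is the second derivative of $\langle J\rangle$ with respect to the mean $\rho$ of $u$. A Gaussian integral gives $\langle J\rangle_\rho=e^{-1/2}\cos\rho$. The mode is therefore at rest, and $G=-e^{-1/2}\ne0$.

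The construction rests on the identity

$$A\zeta^n=-c_nD^*Du,\qquad \zeta^n:=D^*b^n-f_nw^n.\tag{5}$$

The field $\zeta^n$ is the analogue of potential vorticity in rotating shallow water.

Informally, at wave number zero $b^n$ oscillates and transports little charge. At $|k|\sim f_n$ it overlaps the slow field $\zeta^n$, which scrambles density waves in a time $|k|^{-z}\ll|k|^{-3/2}$. The bilinear charges then decay before they can build up KPZ growth.

### 4.3 Proof of Point A

Fix $T\ge1$ and set $k_0=T^{-1/z}$. Work on a ring of $N\ge T$ sites, keeping the triples with $n\le n_*$, where $f_{n_*}\le k_0/\pi$. All constants below are independent of $T$, $N$ and $n_*$. By Appendix A, it suffices to bound $N^{-1}{\rm Var}\sum_x\theta_x(T)$.

The gradient sums to zero, and the noise contributes $O(T)$. The function $J$ is even, so $J-\langle J\rangle=J_2+J_4$. Here $J_2$ is its second Wiener chaos, and $J_4$ contains the chaoses of order at least four.

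**The linear current.** The sums $\sum_xb_x^n$ and $\sum_xr_x^n$ form autonomous damped oscillators, independent for different $n$. The autocorrelation of $\sum_xb^n_x$, per site, is $e^{-\gamma_n|t|}\cos f_nt$. Their contribution to the variance is therefore at most

$$\sum_nc_n^2\min\Big\{T^2,\ \frac{4+2T\gamma_n}{f_n^2}\Big\}\le C\,(T^{4-2z}+T).$$

The sum was split at $f_n=1/T$, and $z>4/3$ was used. Note that $4-2z=3-\sqrt3$.

**A variance inequality.** For centred $F$, put $\|F\|_\pm^2=N^{-1}\langle\bar F\,(T^{-1}-S)^{\pm1}F\rangle$. For smooth centred $F,g$ with polynomially bounded derivatives,

$$N^{-1}{\rm Var}\int_0^T(F+Ag)\,dt\le CT\big(\|F\|_-^2+\|g\|_+^2\big).\tag{6}$$

This is the forward-backward martingale estimate [14]. To see it, apply Itô's formula to the process and to its time reversal, whose generator is $S-A$. This writes $\int Sg$ and $\int Ag$ as combinations of $g_T-g_0$ and two martingales, each of variance $2T\langle\bar g(-S)g\rangle$. The term $F$ is handled by writing $F=(T^{-1}-S)\tilde g$.

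**Power counting.** Let $\hat X(k)=\sum_xe^{-ikx}X_x$ and $\int_k=N^{-1}\sum_k$, with momenta taken in $(-\pi,\pi]$. Put $d(k)=e^{-ik}-1$, so that $A\hat u(k)=d(k)\hat Y(k)$.

For $|k|>k_0$, choose $n$ with $f_n\le|k|/\pi<2f_n$, and define

$$\hat\eta(k)=-\frac{\hat\zeta^n(k)}{c_n|d(k)|^2}.$$

By (5), $A\hat\eta(k)=\hat u(k)$. The field $\hat\eta(k)$ has variance per site at most $C|k|^{-2z}$. It is an eigenfunction of $-S$ with rate $\gamma_n\asymp|k|^z$. The field $\hat u(k)$ has unit variance per site and rate $|d(k)|^2\le k^2$.

On Wick products, rates add. Consider a Wick monomial of degree $m$, with total momentum zero, integrated against a kernel $\Phi$. Its squared $\pm$ norm is at most $m!$ times the integral of

$$|\Phi|^2\times(\text{product of variances})\times(T^{-1}+\text{sum of rates})^{\pm1}.$$

This holds because symmetrisation of the kernel is an orthogonal projection commuting with $S$.

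I also need products of $\hat\eta$'s with one factor taken from $\hat Y$. Suppose the $\hat\eta$'s have total rate $\gamma\asymp|p|^z$, with $|p|>k_0$. The last factor, together with the inverse rate, then contributes at most

$$C|p|^{z-2}\ \text{ for }\ \textstyle\sum_nc_nb^n,\qquad C|p|^{-z/2}\ \text{ for }J_2,\qquad C\ \text{ for }J_4.\tag{7}$$

The first of these bounds is $\sum_nc_n^2/(\gamma+\gamma_n)\le C|p|^{z-2}$.

For the other two, note that $J$ is independent of $\eta$, also under the dynamics generated by $S$. Under that dynamics, the cross-covariance of $(u_0,u_1)$ at time $0$ and $(u_x,u_{x+1})$ at time $t$ is a matrix $K_x(t)$ of heat kernels. Components of chaos order at least $m$ have correlation at most $\|K_x(t)\|^m$. Hence, for $m=2,4$,

$$\sum_x|\langle J_{m,x}\,e^{tS}J_{m,0}\rangle|\le C\big((1+t)^{-1/2}+N^{-1}\big)^{m-1}.$$

Integrating against $e^{-(\gamma+1/T)t}$ gives (7). With $\gamma=0$, it also gives $\|\hat J_4(0)\|_-\le C$.

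**The quadratic current.** It remains to treat $\hat J_2(0)$. With a bounded kernel $\mathsf g$,

$$\hat J_2(k)=\int_p\mathsf g(p,k-p):\!\hat u(p)\hat u(k-p)\!:\,.$$

Define

$$\Phi(k)=\mathsf g(k,-k)\,d(-k),\qquad \Psi(k,p)=\Phi(k)\,\mathsf g(p,-k-p).$$

Both are bounded by $C|k|$. The two trial functions are

$$g_1=\int_{|k|>k_0}\mathsf g(k,-k)\,\hat\eta(k)\hat u(-k),\qquad g_2=\iint_{|p|>|k|>k_0}\Psi(k,p):\!\hat\eta(k)\hat\eta(p)\!:\hat u(-k-p).$$

The linear part of $A$ generates an orthogonal flow, so it acts on Wick products by the Leibniz rule. The nonlinear part acts only on the single factor $\hat u$. In $Ag_1$ it produces $\int\Phi\,\hat\eta\,\hat J_2$, whose part with $|p|>|k|$ is cancelled by $Ag_2$. This gives

$$\hat J_2(0)=A(g_1-g_2)+F_0-E_1-F_1+E_2+E_3,$$

where

$$\begin{aligned}
F_0&=\int_{|k|\le k_0}\mathsf g(k,-k):\!\hat u(k)\hat u(-k)\!:\,,\\
E_1&=\int_{|k|>k_0}\Phi(k):\!\hat\eta(k)\,(\hat Y-\hat J_2)(-k)\!:\,,\\
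F_1&=\iint_{|k|>k_0,\ |p|\le|k|}\Psi(k,p)\,\hat\eta(k):\!\hat u(p)\hat u(-k-p)\!:\,,\\
E_2&=\iint_{|p|>|k|>k_0}\Psi(k,p):\!\hat u(k)\hat\eta(p)\hat u(-k-p)\!:\,,\\
E_3&=\iint_{|p|>|k|>k_0}\Psi(k,p)\,d(-k-p):\!\hat\eta(k)\hat\eta(p)\hat Y(-k-p)\!:\,.
\end{aligned}$$

In $E_1$ and $E_3$, the functions $J_2$ and $J_4$ simply multiply the Wick product of the remaining factors.

Now apply the power counting. For $E_3$, the bound $C|p|^{-z/2}$ in (7) dominates the other two, because $z>4/3$. With $|k|>k_0$ in every integral below, and $|p|>|k|$ in the double integrals,

$$\begin{aligned}
\|F_0\|_-^2&\le CTk_0=Ck_0^{1-z},\\
\|g_1\|_+^2+\|E_1\|_-^2&\le C\int_k|k|^{-z},\\
\|F_1\|_-^2&\le C\int_k|k|^{2-2z}\,|k|\,|k|^{-z}=C\int_k|k|^{3-3z},\\
\|g_2\|_+^2&\le C\iint|k|^{2-2z}|p|^{-z}\le C\int_k|k|^{3-3z},\\
\|E_2\|_-^2&\le C\iint|k|^{2}|p|^{-3z}\le C\int_k|k|^{3-3z},\\
\|E_3\|_-^2&\le C\iint|k|^{2-2z}|p|^{2-5z/2}\le C\int_k|k|^{5-9z/2}.
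\end{aligned}$$

Since $z<10/7$, both $3-3z$ and $5-9z/2$ exceed $-z$. Every line is therefore at most $Ck_0^{1-z}=CT^{2-\sqrt3}$. By (6), the nonlinear current contributes at most $CT^{3-\sqrt3}$. Combining this with the linear current and the noise proves Point A. ∎

## 5 Conclusion

The two uses of bilinear charges in [5] depend on hydrodynamic clustering in different ways. The wave scattering bound does not need it. A time average of fixed duration turns the current into its ballistic part, and that duration can be sent to infinity last.

The KPZ exponent does need an extra input. It requires control of density waves at times much longer than their wavelength, and the Green-Kubo integral at zero wave number does not supply this.

The example of Section 4 is stochastic and has infinitely many variables per site. It does not contradict KPZ universality in conventional fluids or lattice gases. It shows that a proof of $\alpha\ge2/3$ must use more than static correlations and a light cone. I do not know whether a finite local state space is enough.

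## Appendix A. Locality

**Spin chains.** Let $\mathcal V$ consist of the observables that can be approximated in norm on $[-R,R]$ with an error smaller than any power of $1/R$. The Lieb-Robinson bound [15] shows that $\tau_t$ and $\delta={\rm i}[H,\cdot]$ preserve $\mathcal V$, with tails controlled uniformly on bounded time intervals.

Consider a connected function of up to four observables whose positions have diameter $L$. There is a gap of length at least $L/3$ between consecutive positions. Truncate each observable at radius $L/9$ and use clustering across this gap. The connected function then decays faster than any power of $L$. This proves (H1). Dominated convergence, with the uniform tails, proves (H2).

Gibbs states of finite-range chains cluster exponentially at every positive temperature [16].

**The model of Section 4.** Equip the variables at one site with the norm

$$\Big(u^2+\sum_nc_n\big[(b^n)^2+(r^n)^2+(w^n)^2\big]\Big)^{1/2}.$$

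Since $\sum_nc_n<\infty$, the initial data and the noise have all moments in this norm. The drift at $x$ is a globally Lipschitz function of the sites $x-1,x,x+1$. Picard iteration in $\sup_x\|\cdot\|_{L^4}$ gives a unique solution. Gronwall's inequality shows that truncation to $n\le n_*$ converges as $n_*\to\infty$.

Let $K$ be a Lipschitz constant for the drift. Take two solutions whose data and noise agree on $[-R,R]$, and let $e_x(t)$ be their $L^4$ distance at site $x$. For $|x|<R$,

$$e_x(t)\le K\int_0^t\max_{|y-x|\le1}e_y(s)\,ds .$$

If one solution lives on a large ring, iterating this inequality proves convergence of the ring dynamics on bounded time intervals. Stationarity therefore passes to infinite volume.

For two stationary solutions, iteration gives $e_0(t)\le C(Kt)^{R-1}/(R-1)!$. This is at most $Ce^{-2R}$ for $R\ge v(1+t)$, provided $v$ is large. Resampling $\xi$ outside $[-R,R]$ and integrating over time now proves (C2). The same estimate holds on rings, so $N^{-1}{\rm Var}\sum_x\theta_x(T)\to\Sigma(T)$.

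## Appendix B. Proof of Theorem 4.1, Point B

Let $\beta=(\sqrt3-1)/2$, so that $\beta(1+\beta)=1/2$ and $2-2\beta=3-\sqrt3$. Suppose that

$$\Sigma(s)=\varepsilon(s)^2s^{2-2\beta},\qquad \varepsilon(s)\to0 .$$

I show that $G=0$. All times $s,s',s_*$ below are powers of $2$.

For a centred covariant field, put $\|F\|_k^2=\sum_xe^{-ikx}\langle F_xF_0\rangle$. At $k=0$ this is the $\mathcal H'$ norm. A field of range $R$ satisfies $\|F\|_k^2\le(4R+1)\langle F_0^2\rangle$.

Telescoping (C2) in $R$ therefore shows that truncation outside the light cone has an exponentially small effect on these norms. Condition (C2) also makes cumulants up to order four summable, so Lemma 2.2 applies.

**Step 1: small wave numbers.** I claim that

$$\|\theta(s)\|_k^2\le Cs^2(s^{-1}+|k|)^{2\beta}.\tag{8}$$

Let $\Lambda<\infty$ be the best constant in (8) for $s\le s_*$ and all real $k$. Fix a small $\epsilon>0$ and put $\kappa=s^{-1}+|k|$. By stationarity, $\|\theta(s)\|_k/s$ does not increase when $s$ is doubled.

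If $\kappa>\epsilon$, comparison with $s=1$ gives (8) with constant $C\epsilon^{-2\beta}$.

Otherwise, choose $s'\le s$ with $\epsilon/2<s'\kappa\le\epsilon$. Put $R=\lceil2vs'\rceil$ and $P(k)=\|\theta(s')^{[R]}\|_k^2$. This is a trigonometric polynomial of degree $2R$. Hence $P$ equals its convolution with $R\varphi(R\,\cdot)$, where $\varphi$ is a fixed Schwartz function whose Fourier transform equals $1$ on $[-2,2]$. For $|k|\le1/R$, and since $2\beta<1$,

$$|P'(k)|\le CR\sup_{k'}\frac{P(k')}{1+R|k'|}\le CR\,(1+\Lambda)\,s'^{\,2-2\beta}.$$

As $R|k|\le C\epsilon$ and $P(0)\le Cs'^{\,2-2\beta}$, it follows that $\|\theta(s')\|_k^2\le Cs'^{\,2-2\beta}(1+\epsilon\Lambda)$.

Both cases together give $\Lambda\le C\epsilon^{-2\beta}(1+\epsilon\Lambda)$, with $C$ independent of $\epsilon$ and $s_*$. Choosing $C\epsilon^{1-2\beta}\le1/2$ proves (8).

**Step 2: motion of a bilinear charge.** Let $\phi$ be smooth, real and even, equal to $1$ on $[-1,1]$ and supported in $[-2,2]$. Set

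$$Q(t)=\sum_x\phi_\ell(x)\,q_x(t)\,q_0(t),$$

so that $\|Q(t)\|\le C\sqrt\ell$. Evenness and (C1) give, in $\mathcal H'$,

$$Q(s)-Q(0)=\sum_x\psi(x)\,\theta_x(s)\,y_0,\qquad \psi=D\phi_\ell,\quad y=q(s)+q(0).$$

For $s\le c\ell$, with $c$ small, truncate $\theta$ and $y$ at $R=\lfloor\ell/10\rfloor$. The error is exponentially small in $\ell$.

Split $\psi=\psi_++\psi_-$ into its parts on the two half-lines. For $x,x'$ in the support of $\psi_+$, and any $m$, the truncated fields satisfy

$$\langle\theta_{x+m}\,y_m\,\theta_{x'}\,y_0\rangle=\langle\theta_{x+m}\theta_{x'}\rangle\langle y_my_0\rangle .$$

Indeed, if $|m|\le2R$, the two $y$'s are independent of the two $\theta$'s. Otherwise the leftmost $y$ is independent of the other three factors, and both sides vanish. The same identity holds for $\psi_-$.

Each part therefore has squared norm $\int\frac{dk}{2\pi}|\hat\psi_\pm(k)|^2\|\theta\|_k^2\|y\|_k^2$. Stationarity gives $\|y\|_k\le C$, and Parseval's identity gives $\int|\hat\psi_\pm|^2(1+\ell^2k^2)\,dk\le C/\ell$. With (8), this yields $\|Q(s)-Q(0)\|\le C\ell^{-1/2}s^{1-\beta}$ for $s\le c\ell$. By the triangle inequality and stationarity, for all $s$,

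$$\|Q(s)-Q(0)\|\le C\ell^{-1/2}\big(s^{1-\beta}+s\,\ell^{-\beta}\big).\tag{9}$$

**Step 3: summation over scales.** Let $I(s)=s^{-1}\langle\theta(s),Q(s)\rangle$. By (9) and dominated convergence, $I(1)\to G$ as $\ell\to\infty$. By stationarity,

$$I(2s)-I(s)=\frac1{2s}\big\langle\theta(s),\,Q(2s)-Q(s)\big\rangle .$$

Sum this identity up to $s_*\asymp\ell^{1+\beta}$, and use (9):

$$|I(1)|\le C\varepsilon(s_*)\,s_*^{-\beta}\ell^{1/2}+C\ell^{-1/2}\sum_{s<s_*}\varepsilon(s)\big(s^{1-2\beta}+s^{1-\beta}\ell^{-\beta}\big).$$

Because $\beta(1+\beta)=1/2$, the right-hand side stays bounded if $\varepsilon$ is replaced by $1$. The geometric sums are dominated by large $s$, where $\varepsilon(s)\to0$. The right-hand side therefore tends to zero as $\ell\to\infty$, and $G=0$. ∎
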